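\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\algnewcommand{\Input}{\item[\textbf{Input:}]}
\algnewcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\dkt}{d_{\mathsf{KT}}}
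\newcommand{\defn}{\triangleq}

\title{Learning Mallows Mixtures: Adjacent Pairs and\\
a Short Proof of Logarithmic Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mallows mixture is a standard model for rankings collected from a
heterogeneous population. Mao and Wu proved that the central permutations of a
$k$-component mixture on $n$ items can be recovered in polynomial time from a
number of observations proportional to $\log n$. We give a short, elementary
proof of this theorem. It also improves the bound: for noise parameter $\phi$
and weights at least $\gamma$, a sample of size
$8\gamma^{-2}(1-\phi)^{-8k}\log(n^{2k}/\delta)$ suffices with probability
$1-\delta$, whereas the earlier exponents were $k^{\Theta(k)}$. The algorithm
thresholds sample averages and sorts topologically, and its analysis rests on
writing the quadratic form of the Mallows kernel as an average of sums of
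squares. The same identity determines the optimal sample complexity in the
high-noise regime for every $k$, which Mao and Wu had obtained for $k\le 255$.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

In \emph{rank aggregation}, one observes many rankings of the same items and
looks for a consensus. A single consensus is a poor summary when the respondents
fall into groups with different tastes, as voters often do~\cite{GM08}. One then
looks for one ranking per group, without being told who belongs to which group.
This note concerns the number of observations needed for this task.

\subsection{Mallows mixture and related work}

Write $\cS_n$ for the set of permutations of $[n]\defn\{1,\dots,n\}$, where
$\pi(a)$ is the position that $\pi$ gives to item $a$. The Kendall tau distance
$\dkt(\pi,\sigma)$ counts the unordered pairs of items that $\pi$ and $\sigma$
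order differently. For $\pi\in\cS_n$ and $\phi\in(0,1)$, the \emph{Mallows
model} $M(\pi,\phi)$~\cite{Mal57} has probability mass function (PMF)
\[
f_\pi(\sigma)\defn\frac{\phi^{\dkt(\pi,\sigma)}}{Z},
\qquad Z\defn\sum_{\sigma\in\cS_n}\phi^{\dkt(\id,\sigma)} .
\]
We observe independent draws $\sigma_1,\dots,\sigma_N$ from the \emph{Mallows
mixture}
\begin{equation}
\cM\defn\sum_{i=1}^k w_i\,M(\pi_i,\phi),
\qquad w_i\ge\gamma>0,\quad \sum_{i=1}^k w_i=1,
\label{eq:mix}
\end{equation}
and wish to find the set $\{\pi_1,\dots,\pi_k\}$ of \emph{central permutations},
or centers. As in~\cite{MW22}, the parameters $k,\phi,\gamma$ are known,
``polynomial time'' refers to fixed $k$, and no separation between the centers
is assumed.

Awasthi et al.~\cite{ABSV14} gave a polynomial-time algorithm for $k=2$, and
Chierichetti et al.~\cite{CDKL15} studied identifiability. Liu and
Moitra~\cite{LM18} handled every fixed $k$, even with unknown and unequal noise
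parameters, using a sample of size polynomial in $n$. For the
model~\eqref{eq:mix}, Mao and Wu~\cite{MW22} reduced the dependence on $n$ to
the optimal $\log n$. Theirs is the only proof of this result that we know of.

\subsection{Major contributions}

Our main contribution is a simpler proof of the theorem of Mao and
Wu~\cite[Theorem~1.1 and Corollary~3.5]{MW22}, in the following stronger form.

\begin{theorem}[Summary of Corollary~\ref{cor:main}]
\label{thm:intro1}
For any $\delta\in(0,1)$, a deterministic polynomial-time algorithm recovers the
centers of~\eqref{eq:mix} with probability at least $1-\delta$, provided that
\[
N\ \ge\ \frac{8}{\gamma^2(1-\phi)^{8k}}\,\log\frac{n^{2k}}{\delta}.
\]
\end{theorem}

The only outside result used in the proof is Hoeffding's inequality. One of our
lemmas also yields the second main theorem of~\cite{MW22}. The upper bound there
was proved for $k\le255$ with the help of a numerical computation, and for
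larger $k$ under a conjecture on a group determinant. We need neither.

\begin{theorem}[Summary of Corollary~\ref{cor:noise}]
\label{thm:intro2}
Fix any $k\ge1$ and $n\ge2\lfloor\log_2k\rfloor+2$. As $\phi\to1$, the number of
observations that is necessary and sufficient to learn an equally weighted
$k$-mixture has order $(1-\phi)^{-2\lfloor\log_2k\rfloor-2}$.
\end{theorem}

\subsection{Logarithmic sample complexity and adjacent pairs}

The method is already visible for two items $a$ and $b$. Consider the statistic
\begin{equation}
\1\{\sigma(b)=\sigma(a)+1\}-\phi\cdot\1\{\sigma(a)=\sigma(b)+1\},
\qquad\sigma\sim M(\pi,\phi).
\label{eq:example}
\end{equation}
Swapping two neighbors in $\sigma$ multiplies its probability by $\phi^{\pm1}$.
Hence~\eqref{eq:example} has mean exactly zero if $\pi$ puts $b$ before $a$, and
positive mean otherwise. The positive mean is tiny when $a$ and $b$ are far
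apart in $\pi$, but it is bounded below independently of $n$ when they are
\emph{adjacent} in $\pi$. This is the only case in which we need a lower bound,
because a permutation is determined by its adjacent pairs. We construct a
statistic of this kind for every set of at most $k$ pairs. There are at most
$n^{2k}$ such sets, and a union bound over them produces the factor $\log n$.

The proof in~\cite{MW22} solves a harder intermediate problem: it recovers the
orders that the centers induce on an \emph{arbitrary} set of $2k+2$ items. These
items can lie at any distances from each other, which calls for an iterative
merging of blocks, and this iteration is the source of the exponents
$k^{\Theta(k)}$. The resulting total variation bound is then made algorithmic by
a net of candidate mixtures, simulation from each candidate, and a concentration
inequality for empirical marginals. None of these steps is needed here.

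\subsection{Relation to the work of Liu and Moitra and of Zagier}

Our argument is closest to that of Liu and Moitra~\cite{LM18}. The following
ideas are theirs: separating one center from the others by adjacent pairs, using
products of test functions over contiguous blocks, and listing candidate centers
by enumeration (see their Lemmas~4 and~7). Proposition~\ref{prop:adj} is proved
by the rearrangement argument of their Lemma~1, with geometric series in place
of factors of $n$; a related dimension-free bound is~\cite[Lemma~6.7]{MW22}.
From~\cite{MW22} we take the plan of simulating a noiseless oracle for groups of
comparisons.

Both papers obtain their test functions from Zagier's formula~\cite{Zag92} for
the determinant of
\begin{equation}
A\defn\big(\phi^{\dkt(\pi,\sigma)}\big)_{\pi,\sigma\in\cS_n}.
\label{eq:A}
\end{equation}
We replace this formula by a direct lower bound on $v^\top Av$
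(Lemma~\ref{lem:sos}), proved with the random-subgraph expansion of Fortuin and
Kasteleyn~\cite{FK72}. Other proofs that $A$ is nonsingular are
known~\cite{CDKL15,MRWJR18}. In particular, Mania et al.~\cite{MRWJR18} prove
positive definiteness by expanding in products of pairwise comparisons, and show
that degree $n-1$ suffices. Lemma~\ref{lem:sos} is a quantitative counterpart
that improves when $v$ is sparse, which is why it serves for both theorems.

\subsection{Organization}

Section~\ref{sec:demix} solves a noiseless problem, and
Section~\ref{sec:highdim} reduces the Mallows mixture to it.
Section~\ref{sec:noise} treats high noise, and Section~\ref{sec:discuss} lists
open questions. Deferred proofs are in Section~\ref{sec:proofs}; of these,
Theorem~\ref{thm:intro1} uses Sections~\ref{sec:pf-demix}--\ref{sec:pf-adj}.

\subsection{Notation}

Throughout, $n\ge2$ and $\eps\defn1-\phi$. The symbols $\p_\pi$ and $\E_\pi$
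refer to $\sigma\sim M(\pi,\phi)$, and $\TV$ is the total variation distance. We
often view a permutation as the list of items from first to last. For
$B\subset[n]$, deleting the items outside $B$ from the list $\pi$ leaves a
ranking $\pi\|_B$ of $B$. The distance $\dkt$ is defined for rankings of $B$ as
it is for $[n]$.

A \emph{comparison} is an ordered pair of distinct items, so a set of
comparisons is a directed graph on $[n]$. Put
\[
\Ord(\pi)\defn\{(a,b):\pi(a)<\pi(b)\},\qquad
\Adj(\pi)\defn\{(a,b):\pi(b)=\pi(a)+1\}.
\]
We say that $\pi$ \emph{agrees with} a set $I$ of comparisons if
$I\subset\Ord(\pi)$; inclusions need not be strict. By transitivity,
\begin{equation}
\pi\text{ agrees with }\Adj(\tau)\quad\Longleftrightarrow\quad\pi=\tau .
\label{eq:adj}
\end{equation}

We use Hoeffding's inequality~\cite{Hoe63} in this form: if $\bar X$ is the
average of $N$ i.i.d.\ variables with values in an interval of length $L$, and
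$t>0$, then each of the events $\{\bar X\ge\E\bar X+t\}$ and
$\{\bar X\le\E\bar X-t\}$ has probability at most $\exp(-2Nt^2/L^2)$.

\section{Demixing permutations with adjacent pairs}
\label{sec:demix}

We begin with an oracle whose answer is prescribed only in two extreme cases.

\begin{definition}[Adjacency oracle]
\label{def:oracle}
An adjacency oracle for $\pi_1,\dots,\pi_k\in\cS_n$ accepts or rejects each set
$I$ of at most $k$ comparisons, subject to two rules:
\begin{enumerate}[label=(\roman*)]
\item if $I\subset\Adj(\pi_i)$ for some $i$, then $I$ is accepted;
\item if no $\pi_i$ agrees with $I$, then $I$ is rejected.
\end{enumerate}
Its answers on all other sets are arbitrary.
\end{definition}

Algorithm~\ref{alg:demix} guesses a set $S$ that singles out one center, sorts
the items according to the comparisons that can be added to $S$, and checks the
result.

\begin{algorithm}[ht]
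\caption{\texttt{SortAndCheck}}
\label{alg:demix}
\begin{algorithmic}[1]
\Input $n$, $k$, and an adjacency oracle
\Output a set $\Sigma$ of permutations
\State $\Sigma\gets\varnothing$
\For{each set $S$ of at most $k-1$ comparisons}
\State $H_S\gets\{\text{comparisons }e:\ S\cup\{e\}\text{ is accepted}\}$
\If{the directed graph $H_S$ is acyclic}
\State $\tau\gets$ a permutation that agrees with $H_S$
\Comment{{\it\small topological sort}}
\State add $\tau$ to $\Sigma$ if every $I\subset\Adj(\tau)$ with $|I|\le k$ is
accepted \label{line:check}
\EndIf
\EndFor
\State \Return $\Sigma$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:demix}
With any adjacency oracle for $\pi_1,\dots,\pi_k$, Algorithm~\ref{alg:demix}
returns $\{\pi_1,\dots,\pi_k\}$. It uses $O(n^{3k})$ queries and $O(k^2n^{3k})$
other operations.
\end{theorem}

\section{Mallows mixture in high-dimensional regime}
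\label{sec:highdim}

It remains to build an adjacency oracle from the observations.

\subsection{Test functions}

The first proposition extends the statistic~\eqref{eq:example} to several pairs.

\begin{proposition}
\label{prop:test}
For every set $I$ of comparisons there is a function $g_I:\cS_n\to\R$ with
$\|g_I\|_\infty\le\eps^{-|I|}$ such that, for all $\pi\in\cS_n$,
\begin{equation}
\E_\pi[g_I(\sigma)]
=\1\{\pi\text{ agrees with }I\}\cdot\p_\pi\{I\subset\Adj(\sigma)\}.
\label{eq:test}
\end{equation}
After a precomputation of $O((k+1)!^3)$ arithmetic operations, any value
$g_I(\sigma)$ with $|I|\le k$ can be computed in $O(k^2)$ operations.
\end{proposition}

The second says that neighbors in the center remain neighbors in the observation
with a probability that is bounded below independently of $n$.

\begin{proposition}
\label{prop:adj}
If $I\subset\Adj(\pi)$, then $\p_\pi\{I\subset\Adj(\sigma)\}\ge\eps^{3|I|}$.
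\end{proposition}

\subsection{Exact recovery of the central permutations}

Given $\sigma_1,\dots,\sigma_N$, we answer queries by the rule
\begin{equation}
\text{accept } I\quad\Longleftrightarrow\quad
\frac1N\sum_{t=1}^N g_I(\sigma_t)\ \ge\ \theta\defn\frac{\gamma\eps^{3k}}2 .
\label{eq:rule}
\end{equation}

\begin{corollary}
\label{cor:main}
Let $\delta\in(0,1)$, and let $\sigma_1,\dots,\sigma_N$ be independent draws
from the mixture~\eqref{eq:mix}, where
$N\ge8\gamma^{-2}\eps^{-8k}\log(n^{2k}/\delta)$. With probability at least
$1-\delta$, Algorithm~\ref{alg:demix} run with the rule~\eqref{eq:rule} returns
$\{\pi_1,\dots,\pi_k\}$. It uses $O\big(k^2Nn^{3k}+(k+1)!^3\big)$ arithmetic
operations.
\end{corollary}

\begin{proof}
Fix $I$ with $|I|\le k$, and let $\mu\defn\sum_iw_i\E_{\pi_i}[g_I]$ be the mean
of $g_I$ under $\cM$. By~\eqref{eq:test}, every term of this sum is nonnegative.
If $I\subset\Adj(\pi_i)$ for some $i$, then Proposition~\ref{prop:adj} gives
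$\mu\ge\gamma\eps^{3k}=2\theta$. If no center agrees with $I$, then $\mu=0$. As
$|g_I|\le\eps^{-k}$, Hoeffding's inequality shows that in either
case~\eqref{eq:rule} gives the wrong answer with probability at most
\[
\exp\big(-N\theta^2\eps^{2k}/2\big)=\exp\big(-N\gamma^2\eps^{8k}/8\big)
\le\delta n^{-2k}.
\]
There are at most $(n(n-1)+1)^k\le n^{2k}$ sets $I$. So with probability at
least $1-\delta$ the rule~\eqref{eq:rule} is an adjacency oracle, and
Theorem~\ref{thm:demix} applies. Each query costs $O(k^2N)$ operations.
\end{proof}

For comparison, \cite[Corollary~3.5]{MW22} assumes that
\[
N\ge e^{(9\ell)^{\ell+1}}\Big(\frac k\gamma\Big)^{(6\ell)^{\ell+1}}
\Big(\frac\ell\eps\Big)^{3(4\ell)^\ell+8k\ell^2}\log\frac{n^{2k+2}}\delta,
\qquad\ell=2k+2,
\]
and has running time
$O\big(Nn^{2(k^2+k+2)}(\frac{ek}{\gamma\eps})^{(2k)^{2k+9}}\log\frac1\delta\big)$
for $\delta<0.1$. Corollary~\ref{cor:main} implies that statement for all values
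of the parameters.

\section{Mallows mixture in high-noise regime}
\label{sec:noise}

We now consider the dependence on $\eps$ when $n$ and $k$ are fixed. Let
\[
\scrM_*\defn\Big\{\frac1k\sum_{i=1}^kM(\pi_i,\phi):
\pi_1,\dots,\pi_k\in\cS_n\Big\},
\qquad m\defn\lfloor\log_2k\rfloor+1 .
\]
The next two statements are explicit versions of~\cite[Theorem~4.1 and
Corollary~4.2]{MW22}, without the hypothesis $k\le255$ in part~(a).

\begin{theorem}
\label{thm:noise}
Let $k\ge1$ and $\phi\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item Any two distinct $\cM,\cM'\in\scrM_*$ satisfy
$\TV(\cM,\cM')\ge\eps^m/(2k^2n!)$.
\item If $n\ge2m$, there are distinct $\cM,\cM'\in\scrM_*$ whose PMFs satisfy
$|f-f'|\le\eps^m(f+f')$ everywhere. In particular, $\TV(\cM,\cM')\le\eps^m$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:noise}
Consider $N$ independent draws from an unknown $\cM\in\scrM_*$, and let
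$\delta\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $N\ge8k^4n!^2\big(n!+\log\frac1\delta\big)\eps^{-2m}$, then with
probability at least $1-\delta$, the member of $\scrM_*$ nearest to the
empirical distribution in total variation is $\cM$.
\item If $n\ge2m$ and $N\le\eps^{-2m}/4$, then every estimator errs with
probability at least $1/8$ for some $\cM\in\scrM_*$.
\end{enumerate}
\end{corollary}

Since $A$ is invertible (Lemma~\ref{lem:inverse}), finding $\cM$ is the same as
finding its centers with their multiplicities.

\section{Discussion}
\label{sec:discuss}

The best exponent of $1/\eps$ in a bound of the form of
Theorem~\ref{thm:intro1} lies between $2\lfloor\log_2k\rfloor+2$ and $8k$, and
we do not know its value. Adjacent pairs alone seem unable to close this gap.
Among the $k$ cyclic shifts of the list $(1,\dots,k)$, each adjacent pair of one
shift is reversed in only one other, so all $k-1$ of them are needed to single
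it out.

As in~\cite{MW22}, the noise parameter is known and common to all components,
and the test functions use this. Our proof of Theorem~\ref{thm:noise} bypasses
the group determinant conjecture of~\cite{MW22} and does not settle it.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:demix}}
\label{sec:pf-demix}

\paragraph{Only centers are returned.}
Suppose that $\tau$ is not a center. By~\eqref{eq:adj}, for each $i\in[k]$ we
can pick a comparison in $\Adj(\tau)\setminus\Ord(\pi_i)$. These form a set
$I\subset\Adj(\tau)$ with $|I|\le k$ with which no center agrees. By rule~(ii),
$I$ is rejected, so $\tau$ fails the check in line~\ref{line:check}.

\paragraph{Every center is returned.}
Fix $i$. For each center $\pi_j\ne\pi_i$, pick a comparison in
$\Adj(\pi_i)\setminus\Ord(\pi_j)$. These form a set $S\subset\Adj(\pi_i)$ with
$|S|\le k-1$, and $\pi_i$ is the only center that agrees with $S$. Rules~(i)
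and~(ii) give, respectively, the two inclusions
\[
\Adj(\pi_i)\subset H_S\subset\Ord(\pi_i).
\]
By the second, $H_S$ is acyclic. By the first and~\eqref{eq:adj}, the
topological sort yields $\tau=\pi_i$, which passes the check by rule~(i).

\paragraph{Time complexity.}
There are at most $n^{2k-2}$ sets $S$. Each requires at most $n^2+n^k$ queries
and one topological sort, which takes time $O(n^2)$. \qed

\subsection{A sum of squares for the Mallows kernel}

Recall the matrix $A$ from~\eqref{eq:A}. We treat functions on $\cS_n$ as column
vectors.

\begin{lemma}
\label{lem:sos}
Let $v:\cS_n\to\R$ and let $I$ be a set of comparisons. Suppose that $\tau$
agrees with $I$ and that no other permutation in the support of $v$ does. Then
\[
v^\top Av\ \ge\ \eps^{|I|}\,v(\tau)^2 .
\]
\end{lemma}

\begin{proof}
Let $G$ be a random undirected graph on $[n]$ that contains each edge
independently with probability $\eps$. Call two permutations equivalent if they
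order the endpoints of every edge of $G$ in the same way. Then $\pi$ and
$\sigma$ are equivalent with probability
$(1-\eps)^{\dkt(\pi,\sigma)}=A_{\pi,\sigma}$. Therefore
\[
v^\top Av=\E\bigg[\sum_{C}\Big(\sum_{\pi\in C}v(\pi)\Big)^2\bigg],
\]
where $C$ runs over the equivalence classes. With probability $\eps^{|I|}$,
every pair in $I$ is an edge of $G$. In that case all members of the class of
$\tau$ agree with $I$, so this class contributes $v(\tau)^2$.
\end{proof}

\begin{lemma}
\label{lem:inverse}
The matrix $A$ is invertible. Moreover, for every ranking $\tau$ of a nonempty
finite set $B$, there is a function $u_\tau$ on the rankings of $B$ such that
$\|u_\tau\|_\infty\le\eps^{-(|B|-1)}$ and
\begin{equation}
\sum_{\rho}\phi^{\dkt(\pi,\rho)}\,u_\tau(\rho)=\1\{\pi=\tau\}
\qquad\text{for every ranking }\pi\text{ of }B.
\label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
Since $n$ is arbitrary, we may take $B=[n]$. By~\eqref{eq:adj},
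Lemma~\ref{lem:sos} applies to any $v$ and any permutation, with $I$ the set of
its $n-1$ adjacent pairs. Thus $v^\top Av\ge\eps^{n-1}\|v\|_\infty^2$ for all
$v$. So $A$ is invertible, and~\eqref{eq:dual} has a solution $u_\tau$. It
satisfies
$\eps^{n-1}\|u_\tau\|_\infty^2\le u_\tau^\top Au_\tau=u_\tau(\tau)
\le\|u_\tau\|_\infty$, which gives the bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

If $I$ is not a union of vertex-disjoint directed paths, then
$I\subset\Adj(\sigma)$ never holds, and we take $g_I=0$. Otherwise, view these
paths as rankings $\tau_1,\dots,\tau_s$ of disjoint blocks
$B_1,\dots,B_s\subset[n]$. Let $\Omega$ be the set of permutations in which each
block occupies consecutive positions, and define
\[
g_I(\sigma)\defn\1\{\sigma\in\Omega\}\prod_{j=1}^su_{\tau_j}(\sigma\|_{B_j}).
\]
(In particular, $g_\varnothing=1$.) As $\sum_j(|B_j|-1)=|I|$,
Lemma~\ref{lem:inverse} gives $\|g_I\|_\infty\le\eps^{-|I|}$.

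Each $\sigma\in\Omega$ arises in exactly one way by taking a permutation
$\omega$ with $I\subset\Adj(\omega)$ and rearranging each block $B_j$, in place,
according to some ranking $\rho_j$. The rearrangement affects only pairs that
lie in a common block. Hence
\[
\dkt(\pi,\sigma)=c(\omega)+\sum_{j=1}^s\dkt(\pi\|_{B_j},\rho_j),
\]
where $c(\omega)$ counts the pairs not in a common block that $\pi$ and $\omega$
order differently. Summing over $\rho_1,\dots,\rho_s$ by means
of~\eqref{eq:dual}, we get
\[
\E_\pi[g_I(\sigma)]=\sum_{\omega:\,I\subset\Adj(\omega)}
\frac{\phi^{c(\omega)}}Z\ \prod_{j=1}^s\1\{\pi\|_{B_j}=\tau_j\}.
\]
The product is the indicator that $\pi$ agrees with $I$. When it equals one, we
have $c(\omega)=\dkt(\pi,\omega)$ for every $\omega$ in the sum. This
proves~\eqref{eq:test}.

Up to relabeling the items, $u_\tau$ depends only on $|B|$, which is at most
$k+1$ when $|I|\le k$. So it suffices to solve~\eqref{eq:dual} once for each of
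these sizes by Gaussian elimination. Evaluating $g_I(\sigma)$ then amounts to
comparing the positions of at most $2k$ items and multiplying at most $k$ stored
values. \qed

\subsection{Proof of Proposition~\ref{prop:adj}}
\label{sec:pf-adj}

Relabel the items so that $\pi=\id$. Then $I$ consists of pairs $(a_j,a_j+1)$
with $a_1<\dots<a_r$, where $r=|I|$. Let $c_a(\sigma)$ be the number of items
smaller than $a$ that $\sigma$ lists after $a$. Inserting the items $1,\dots,n$
into a list one at a time shows that $\sigma\mapsto(c_1,\dots,c_n)$ is a
bijection onto $\prod_a\{0,\dots,a-1\}$. Since $\sum_ac_a=\dkt(\id,\sigma)$, the
$c_a$ are independent under $\p_\id$ (this is the repeated insertion
model~\cite{DPR04}), and
\[
\p_\id\{c_a=0\}=\frac1{1+\phi+\dots+\phi^{a-1}}\ge\eps .
\]
Let $T_0$ be the event that $c_a=0$ for every item $a$ that occurs in $I$, so
that $\p_\id(T_0)\ge\eps^{2r}$. For $j\in[r]$, let $T_j$ be the event that $T_0$
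holds and the first $j$ pairs of $I$ belong to $\Adj(\sigma)$. It suffices to
show that $\p_\id(T_j)\ge\eps\,\p_\id(T_{j-1})$, because then
$\p_\id(T_r)\ge\eps^{3r}$.

Put $a=a_j$ and let $\sigma\in T_{j-1}$. As $c_a=c_{a+1}=0$, the list $\sigma$
has the form $(x,a,y,a+1,z)$ for possibly empty lists $x,y,z$, where all items
of $y$ and $z$ exceed $a+1$. Define
\[
\sigma'\defn(x,a,a+1,y,z).
\]
This move removes $|y|$ inversions and creates none. Hence $\sigma'\in T_0$ and
$f_\id(\sigma)=\phi^{|y|}f_\id(\sigma')$. The first $j-1$ pairs of $I$ involve
only items that are at most $a$, so they lie in the unchanged prefix $(x,a)$,
and $\sigma'\in T_j$. Finally, $\sigma'$ and the length $|y|$ determine
$\sigma$. Therefore
\[
\p_\id(T_{j-1})\le\sum_{\sigma'\in T_j}\sum_{t\ge0}\phi^tf_\id(\sigma')
=\frac{\p_\id(T_j)}\eps ,
\]
as required. This also completes the proof of Theorem~\ref{thm:intro1}. \qed

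\subsection{Proof of Theorem~\ref{thm:noise}}

\paragraph{Part (a).}
Let $\cM$ and $\cM'$ have centers $\pi_i$ and $\pi_i'$, and put
$v\defn\frac1k\sum_i(\1_{\{\pi_i\}}-\1_{\{\pi_i'\}})$. The difference of the two
PMFs is $Av/Z$, so $v\ne0$. The support of $v$ has at most $2k$ elements, and on
it $1/k\le|v|\le1$.

We isolate one element of the support by the standard halving argument
(see~\cite[Lemma~6.1]{MW22}, and~\cite{WY16} for its use in population
recovery). As long as two or more permutations remain, choose a pair of items
that they do not all order alike. One of its two orientations is shared by at
least one and at most half of them. Record that comparison and keep only those
permutations. After at most $\lfloor\log_2(2k)\rfloor=m$ steps, a single
permutation $\tau$ is left. Lemma~\ref{lem:sos}, applied to the recorded
comparisons, and the bound $Z\le n!$ give
\[
\frac{\eps^m}{k^2}\le v^\top Av\le\|Av\|_1=2Z\cdot\TV(\cM,\cM')
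\le2\,n!\cdot\TV(\cM,\cM').
\]

\paragraph{Part (b).}
We use the parity construction of~\cite{LM18,MW22}. For $x\in\{0,1\}^m$, let
$\pi_x$ be obtained from the identity by swapping the items $2j-1$ and $2j$ for
each $j$ with $x_j=1$. Let the centers of $\cM$ be the $\pi_x$ with $\sum_jx_j$
even, and those of $\cM'$ the $\pi_x$ with $\sum_jx_j$ odd. Add to both
$k-2^{m-1}\ge0$ copies of the identity.

Fix $\sigma$ and put $y_j\defn\1\{\sigma(2j)<\sigma(2j-1)\}$. The $\pi_x$ differ
only on the $m$ designated pairs, on which $\pi_y$ matches $\sigma$. Thus
$f_{\pi_x}(\sigma)=f_{\pi_y}(\sigma)\prod_j\phi^{|x_j-y_j|}$, and
\[
|f(\sigma)-f'(\sigma)|
=\frac{f_{\pi_y}(\sigma)}k\,
\bigg|\prod_{j=1}^m\sum_{x_j\in\{0,1\}}(-1)^{x_j}\phi^{|x_j-y_j|}\bigg|
=\eps^m\,\frac{f_{\pi_y}(\sigma)}k .
\]
This is positive, so $\cM\ne\cM'$. It is at most $\eps^m(f(\sigma)+f'(\sigma))$
because $\pi_y$ is a center of one of the two mixtures. \qed

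\subsection{Proof of Corollary~\ref{cor:noise}}

\paragraph{Part (a).}
Let $\cM_N$ be the empirical distribution and $\Delta\defn\eps^m/(2k^2n!)$. By
Theorem~\ref{thm:noise}(a), $\cM$ is the unique nearest member of $\scrM_*$
whenever $\TV(\cM_N,\cM)<\Delta/2$. Applying Hoeffding's inequality to each of
the $2^{n!}$ subsets of $\cS_n$, we see that this fails with probability at most
$2^{n!}\exp(-N\Delta^2/2)\le\delta$.

\paragraph{Part (b).}
Take $f$ and $f'$ from Theorem~\ref{thm:noise}(b). Their affinity
$\alpha\defn\sum_\sigma\sqrt{f(\sigma)f'(\sigma)}$ satisfies
\[
2-2\alpha=\sum_\sigma\big(\sqrt f-\sqrt{f'}\big)^2
\le\sum_\sigma\frac{(f-f')^2}{f+f'}\le2\eps^{2m}.
\]
The two error probabilities of any test between PMFs $P$ and $Q$ sum to at least
$\sum\min(P,Q)$, which is at least $\frac12(\sum\sqrt{PQ})^2$ by Le Cam's
inequality~\cite[Lemma~2.3]{Tsy09}. For the $N$-fold products of $f$ and $f'$,
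this bound is $\frac12\alpha^{2N}\ge\frac12(1-2N\eps^{2m})\ge\frac14$. So one of
the two error probabilities is at least $1/8$. \qed

\begin{thebibliography}{MRWJR18}

\bibitem[ABSV14]{ABSV14}
P.~Awasthi, A.~Blum, O.~Sheffet, and A.~Vijayaraghavan.
Learning mixtures of ranking models.
In {\em Advances in Neural Information Processing Systems}, pages 2609--2617,
2014.

\bibitem[CDKL15]{CDKL15}
F.~Chierichetti, A.~Dasgupta, R.~Kumar, and S.~Lattanzi.
On learning mixture models for permutations.
In {\em Innovations in Theoretical Computer Science}, pages 85--92, 2015.

\bibitem[DPR04]{DPR04}
J.-P.~Doignon, A.~Peke\v{c}, and M.~Regenwetter.
The repeated insertion model for rankings: Missing link between two subset
choice models.
{\em Psychometrika}, 69(1):33--54, 2004.

\bibitem[FK72]{FK72}
C.~M.~Fortuin and P.~W.~Kasteleyn.
On the random-cluster model. I. Introduction and relation to other models.
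{\em Physica}, 57(4):536--564, 1972.

\bibitem[GM08]{GM08}
I.~C.~Gormley and T.~B.~Murphy.
Exploring voting blocs within the Irish electorate: A mixture modeling approach.
{\em Journal of the American Statistical Association}, 103(483):1014--1027,
2008.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[LM18]{LM18}
A.~Liu and A.~Moitra.
Efficiently learning mixtures of Mallows models.
In {\em 59th IEEE Symposium on Foundations of Computer Science}, pages 627--638,
2018. Numbering refers to arXiv:1808.05731.

\bibitem[Mal57]{Mal57}
C.~L.~Mallows.
Non-null ranking models. I.
{\em Biometrika}, 44(1/2):114--130, 1957.

\bibitem[MRWJR18]{MRWJR18}
H.~Mania, A.~Ramdas, M.~J.~Wainwright, M.~I.~Jordan, and B.~Recht.
On kernel methods for covariates that are rankings.
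{\em Electronic Journal of Statistics}, 12(2):2537--2577, 2018.
arXiv:1603.08035.

\bibitem[MW22]{MW22}
C.~Mao and Y.~Wu.
Learning mixtures of permutations: Groups of pairwise comparisons and
combinatorial method of moments.
{\em The Annals of Statistics}, 50(4):2231--2255, 2022. Numbering refers to
arXiv:2009.06784.

\bibitem[Tsy09]{Tsy09}
A.~B.~Tsybakov.
{\em Introduction to Nonparametric Estimation}.
Springer, New York, 2009.

\bibitem[WY16]{WY16}
A.~Wigderson and A.~Yehudayoff.
Population recovery and partial identification.
{\em Machine Learning}, 102(1):29--56, 2016.

\bibitem[Zag92]{Zag92}
D.~Zagier.
Realizability of a model in infinite statistics.
{\em Communications in Mathematical Physics}, 147(1):199--210, 1992.

\end{thebibliography}

\end{document}
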